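\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lloc}{L^1_{loc}}

\begin{document}
\title{Sobolev and Besov regularity of Gaussian random fields\\ for all exponents and mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine from its covariance function when a measurable Gaussian process on an arbitrary open set has its sample paths in a Sobolev space built on a mixed Orlicz norm. This covers $W^{m,p}$ for $1\le p\le\infty$, the Besov spaces $B^\beta_{p,q}$ for $1\le p,q\le\infty$, and spaces of Triebel--Lizorkin, Besov--Orlicz, Morrey and BMO type. The criterion comes from a two-sided estimate of the expected norm, whose constants depend only on the number of iterated norms. For $W^{m,p}$ with $1<p<\infty$ it reduces to a theorem of Henderson. In the Nikolskii spaces $B^\beta_{p,\infty}$ an additional term appears, and we show that bounds on the variances of increments cannot replace it. Functions of bounded variation are also treated.
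\end{abstract}

\section{Introduction}
A Gaussian prior for the solution of a partial differential equation should have its sample paths in a space where the equation makes sense. This may be a reflexive Sobolev space, but Lipschitz functions, functions of bounded variation and Besov spaces are also common choices. Since the prior is specified by its covariance function $k$, one would like to decide the matter from $k$ alone.

Scheuerer \cite{Sch} gave a sufficient condition for a second order field to have paths in $H^m$; see \cite{Rad} for the associated expansions. For Gaussian fields on an arbitrary open set $\D$, Henderson (\cite{Hen}, Proposition 3.1) found a necessary and sufficient condition. Let $1<p<\infty$, and assume that the standard deviation is locally integrable. Then the paths lie in $W^{m,p}(\D)$ exactly when each $\partial^{\alpha,\alpha}k$, $|\alpha|\le m$, is the covariance of a measurable Gaussian process with standard deviation in $L^p(\D)$. In Section 5 of \cite{Hen} he asks for analogues when $p=1$ or $p=\infty$, and for bounded variation, fractional Sobolev and Besov spaces.

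Criteria involving only pointwise variances belong to function spaces of finite cotype, where Gaussian sums are controlled by square functions (\cite{HNVW}, Chapter 9). Outside this class the correlations matter. Boundedness is characterized by the majorizing measure theorem of Fernique and Talagrand \cite{Tal,LT}. H\"older regularity is studied in \cite{KOPP,DPDH}, and exponential Orlicz spaces in \cite{MP,Web}. Membership in $B^\beta_{p,\infty}$ is understood for Brownian motion and its relatives \cite{CKR,Roy,HV}, whose different scales are independent or nearly so. For a general covariance, we know of no earlier criterion for these spaces short of applying Talagrand's theorem to the whole dual ball.

We look for a single theorem with the following features.
\begin{itemize}[wide,labelindent=0pt]
\item It should allow all exponents in $[1,\infty]$ and all Young functions, nested in any order. The delicate case is a supremum of integrals, as in the Nikolskii, Morrey and BMO norms.
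\item It should assume nothing about the open set, and only measurability about the centered Gaussian process.
\item Any chaining should take place on the sets over which the norm integrates, such as the points of $\D$ or the increments $h$, rather than on the dual ball.
\end{itemize}

Proposition \ref{main} is such a theorem. We define a deterministic functional of the covariance by removing the nested norms one at a time, and prove that it is equivalent to the expected norm. Each step produces two terms. The first is the outer norm of the expected inner norm. The second concerns the scalar processes obtained by replacing the inner norm with \emph{one} deterministic test function for each value of the outer variable. It is measured by a truncated majorizing measure integral. In $L^p$ with $p<\infty$ only Henderson's condition remains. In contrast, we construct a process whose increments have almost the Brownian variances and whose paths miss $B^{1/2}_{p,\infty}$.

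The proof borrows several ideas. Talagrand's theorem is used as a black box. The upper chaining bound follows the averaging method of Garsia, Rodemich and Rumsey \cite{GRR} and of Fernique. The removal of the inner norm uses the rotation argument of Maurey and Pisier \cite{Pis}. A related reduction for stationary vector valued processes is due to Fernique (\cite{LT}, Chapter 13), and a related decoupling of Hilbertian norms appears in \cite{KMR}. Truncated chaining integrals also occur in recent work on entropic transport and soft maxima \cite{Liu,CR}.

Section \ref{sec:prelim} contains the definitions and tools. The main result is stated and proved in Section \ref{sec:general}, and Section \ref{sec:scales} treats the Sobolev, Besov and BV scales. Section \ref{sec:ccl} concludes, and the preliminary lemmas are proved in Section \ref{sec:app}.

\paragraph{Notations} $\D\subset\R^d$ is a nonempty open set and $\N=\{1,2,\dots\}$. We write $\partial^{\alpha,\alpha}=\partial_x^\alpha\partial_y^\alpha$, with derivatives taken in the sense of distributions, and $\Delta_hu=u(\cdot+h)-u$. We fix standard mollifiers $\eta_j\ge0$ supported in the ball of radius $1/j$, and set $\D_j=\{x:\operatorname{dist}(x,\D^c)>1/j\}$. The conjugate of $p$ is $p'$. The letter $C$ denotes a universal constant. All Gaussian processes are centered.

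\section{Preliminary notions and results}\label{sec:prelim}
\subsection{Mixed norms and the Sobolev spaces built on them}
Our parameter spaces $(S,\mu)$ are $\sigma$-finite and countably generated. A \emph{function space} $X$ is a Banach function space with the Fatou property, and $X'$ is its associate space. We set $\|F\|_X=\infty$ if $F\notin X$. The Lorentz--Luxemburg theorem (\cite{Zaa}, Chapter 15) states that $\|F\|_X$ is the supremum of $\int w|F|\,d\mu$ over all $w\ge0$ with $\|w\|_{X'}\le1$. This set of weights is separable for local convergence in measure. By Fatou's lemma it therefore contains a sequence $(w_i)$ such that
\begin{equation}\label{norming}
\|F\|_X=\sup_i\int_S w_i|F|\,d\mu\qquad\text{for all measurable }F.
\end{equation}
By \eqref{norming} and Tonelli's theorem, the norm of a jointly measurable function is measurable in the parameter, and Minkowski's integral inequality holds in $X$. If $E$ and $Y$ are function spaces on $S_1$ and $S'$, then $E(Y)$ is the function space on $S_1\times S'$ with norm $\big\|s\mapsto\|F(s,\cdot)\|_Y\big\|_E$.

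A \emph{Young function} is a measurable $\Phi:S\times[0,\infty)\to[0,\infty]$ such that each $\Phi(s,\cdot)$ is convex and left continuous, satisfies $\Phi(s,0)=\Phi(s,0+)=0$, and tends to $\infty$. No growth condition is imposed. It defines the function space $L^\Phi$, with norm
\[
\|F\|_\Phi=\inf\Big\{\lambda>0:\int_S\Phi(s,|F(s)|/\lambda)\,d\mu(s)\le1\Big\}.
\]
Every $L^p$, $1\le p\le\infty$, is of this form. A \emph{mixed space of depth $r$} is a space $X=L^{\Phi_1}(L^{\Phi_2}(\cdots L^{\Phi_r}))$ on $S=S_1\times\dots\times S_r$.

A \emph{sampling operator} is a map
\[
Tu(s)=\sum_{l=1}^{l_0}c_l(s)\,u(\tau_l(s)),
\]
where $c_l:S\to\R$ and $\tau_l:S\to\D$ are measurable, and $\mu\{c_l\ne0,\ \tau_l\in N\}=0$ for each Lebesgue null Borel set $N$. We define
\[
W^m_TX(\D)=\{u\in W^{m,1}_{loc}(\D):\ T\partial^\alpha u\in X\text{ for all }|\alpha|\le m\}.
\]

\begin{example}\label{ex:spaces}
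The following are finite intersections of such spaces.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item Taking $T=\mathrm{Id}$ and $r=1$ gives $W^{m,p}(\D)$ and its weighted, Orlicz and variable exponent versions. The fractional Sobolev and H\"older seminorms correspond to $Tu(x,y)=(u(x)-u(y))/|x-y|^\beta$ and $X=L^p(|x-y|^{-d}dx\,dy)$.
\item Let $0<\beta<M$ with $M\in\N$, and let $\D(h)=\{x:x+[0,M]h\subset\D\}$. We define $B^\beta_{p,q}(\D)$ as the set of $u\in L^p(\D)$ such that
\begin{equation}\label{besov}
Tu(h,x)=|h|^{-\beta}\mathbf 1_{\D(h)}(x)\,\Delta_h^Mu(x)
\end{equation}
lies in $L^q(L^p)$, where $0<|h|\le1$ carries the measure $|h|^{-d}dh$. Replacing $L^p$ by $L^\Phi$ gives the Besov--Orlicz spaces. The Triebel--Lizorkin seminorms defined by ball means of differences correspond to $X=L^p(\ell^q(L^1))$.
\item With $B$ ranging over rational balls, $Tu(B,x)=|B|^{-\lambda}\mathbf 1_B(x)u(x)$ and $X=\ell^\infty(L^p)$ give the Morrey norms. Likewise $Tu(B,x,y)=|B|^{-2}\mathbf 1_{B\times B}(x,y)(u(x)-u(y))$ and $X=\ell^\infty(L^1)$ give BMO.
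\item By \eqref{norming}, the Sobolev space built on \emph{any} function space over $\D$ is obtained with $Tu(i,x)=w_i(x)u(x)$ and $X=\ell^\infty(L^1)$.
\end{enumerate}
\end{example}

\subsection{Measurable Gaussian processes and their weak derivatives}\label{sub:gp}
Let $U$ be a jointly measurable Gaussian process on $S$. We call its covariance $k$ an \emph{admissible kernel}, and write $\sigma(s)=k(s,s)^{1/2}$. The closed span $\HH\subset L^2(\PP)$ of $U$ is separable, because a jointly measurable function involves only countably many events. If $(g_i)$ is an orthonormal basis of $\HH$ and $e_i(s)=\E[g_iU(s)]$, then for each $s$
\begin{equation}\label{series}
U(s)=\sum_ig_ie_i(s)\quad\text{a.s.}
\end{equation}
Conversely, measurable functions $e_i$ with $\sum e_i^2<\infty$ define a measurable Gaussian process by \eqref{series}, a divergent series being given the value $0$.

We use two consequences of Fubini's theorem. If $\int|f|\sigma\,d\mu<\infty$, the pathwise integral $\int fU\,d\mu$ equals the Bochner integral in $\HH$, and so is Gaussian. If two admissible kernels agree on $(S\setminus N)^2$ with $N$ null, the two processes have expansions with the same $e_i$ on $S\setminus N$. Their norms in any function space then have the same law.

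\begin{lemma}\label{lem:basic}
Let $U$ be a measurable Gaussian process on $S$, and let $\delta>0$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item If $\PP(\int|U|\,d\mu\le R)\ge\delta$, then $\int\sigma\,d\mu\le4R/\delta^2$.
\item If $(h_i)\subset\HH$ and $\PP(\sup_i|h_i|\le1)\ge\delta$, then $\E\sup_i|h_i|\le1+\delta^{-3/2}$.
\item If $X$ is a function space and $\PP(U\in X)>0$, then $\E\|U\|_X<\infty$.
\end{enumerate}
\end{lemma}

The next lemma constructs weak derivatives without using the duality of $L^p$.

\begin{lemma}\label{lem:der}
Let $U$ be a measurable Gaussian process on $\D$ with $\sigma\in\Lloc(\D)$, and let $\alpha$ be a multi-index. The following are equivalent.
\begin{enumerate}[label=(\alph*),wide,labelindent=0pt]
\item With positive probability, $\partial^\alpha U\in\Lloc(\D)$.
\item The distribution $\partial^{\alpha,\alpha}k$ is represented by an admissible kernel $k_\alpha$ such that $\sigma_\alpha(x):=k_\alpha(x,x)^{1/2}$ is locally integrable.
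\item Every $\partial^\alpha e_i$ is locally integrable, and so is $(\sum_i|\partial^\alpha e_i|^2)^{1/2}$.
\end{enumerate}
In this case $U_\alpha=\sum_ig_i\partial^\alpha e_i$ is a measurable Gaussian process, and almost surely its path represents $\partial^\alpha U$. Every kernel as in (b) agrees with the covariance of $U_\alpha$ on $(\D\setminus N)^2$, for some null set $N$.
\end{lemma}

\subsection{Tools from chaining}
We quote Sudakov's minoration and Talagrand's theorem. All balls are closed.

\begin{proposition}[\cite{Tal}; \cite{LT}, Chapters 3 and 12]\label{prop:tal}
There is a universal constant $L$ with the following property. Let $K\subset\HH$ be nonempty and countable, with $M_K=\E\sup_{h\in K}|h|<\infty$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item If the points of $K$ are at mutual distances at least $\varepsilon$, then $\varepsilon\sqrt{\log|K|}\le LM_K$.
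\item There is a probability measure $\kappa$ on $K$ such that $\int_0^\infty\sqrt{\log(1/\kappa(B(h,\varepsilon)))}\,d\varepsilon\le LM_K$ for all $h\in K$.
\end{enumerate}
\end{proposition}

We now define the functional. Let $k$ be admissible on $S$. Put $Z(s)=U(s)/\sigma(s)$, with $Z(s)=0$ if $\sigma(s)=0$. The correlation distance $\rho(s,s')=\|Z(s)-Z(s')\|_{L^2(\PP)}\le2$ depends only on $k$. Let $B(s,\varepsilon)$ be its balls. For a probability measure $\nu$ on $S$ and $n\in[1,\infty]$, set
\begin{equation}\label{I}
I_\nu(s,n)=\sigma(s)\int_0^1\sqrt{\min\Big\{n,\ \log\frac{e}{\nu(B(s,\varepsilon))}\Big\}}\;d\varepsilon,
\end{equation}
with $0\cdot\infty=0$. Then $I_\nu(s,1)=\sigma(s)$, the function $I_\nu(s,n)$ is nondecreasing in $n$, and $I_\nu(s,n)/\sqrt n$ is nonincreasing. For $X=L^\Phi$ we define
\begin{equation}\label{G1}
\Gamma_X(k)=\Gamma_\Phi(k)=\inf_\nu\ \inf\Big\{\lambda>0:\sum_{n\in\N}2^{-n}\int_S\Phi\Big(s,\frac{I_\nu(s,n)}\lambda\Big)d\mu(s)\le1\Big\}.
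\end{equation}

Now let $X=L^\Phi(Y)$ on $S_1\times S'$, where $Y$ is a mixed space on $(S',\mu')$. For $s\in S_1$, let $k_s(t,t')=k((s,t),(s,t'))$. A \emph{selection} is a measurable $f:S_1\times S'\to\R$ such that, for every $s$,
\[
\|f(s,\cdot)\|_{Y'}\le1\qquad\text{and}\qquad\int_{S'}|f(s,t)|\sigma(s,t)\,d\mu'(t)<\infty.
\]
It defines the measurable Gaussian process $U^f(s)=\int f(s,t)U(s,t)\,d\mu'(t)$ on $S_1$, with covariance
\[
k^f(s,s')=\iint f(s,t)f(s',t')\,k((s,t),(s',t'))\,d\mu'(t)\,d\mu'(t').
\]
We define recursively
\begin{equation}\label{G2}
\Gamma_X(k)=\big\|s\mapsto\Gamma_Y(k_s)\big\|_\Phi+\sup_{f\text{ selection}}\Gamma_\Phi(k^f).
\end{equation}
Here and below, the norm of a function not known to be measurable means the infimum of the norms of its measurable majorants.

\section{Sobolev regularity for Gaussian processes: the general case}\label{sec:general}

\begin{proposition}[Sample path regularity in mixed norms]\label{main}
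Let $U$ be a measurable Gaussian process with covariance $k$ on an open set $\D\subset\R^d$. Let $m\ge0$ be an integer, $X$ a mixed space of depth $r$, and $T$ a sampling operator. The following are equivalent.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item (Positive probability) The paths of $U$ lie in $W^m_TX(\D)$ with positive probability.
\item (Sample path regularity) They lie in $W^m_TX(\D)$ almost surely.
\item (Covariance criterion) We have $\sigma\in\Lloc(\D)$, and for each $|\alpha|\le m$ the distribution $\partial^{\alpha,\alpha}k$ is represented by an admissible kernel $k_\alpha$ such that $\sigma_\alpha\in\Lloc(\D)$ and
\[
\Gamma_X\big((T\otimes T)k_\alpha\big)<\infty.
\]
\end{enumerate}
Moreover, for every admissible representer $k_\alpha$ with $\sigma_\alpha\in\Lloc(\D)$,
\begin{equation}\label{mainest}
\frac1{Cr}\,\Gamma_X\big((T\otimes T)k_\alpha\big)\le\E\|T\partial^\alpha U\|_X\le C\,\Gamma_X\big((T\otimes T)k_\alpha\big).
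\end{equation}
\end{proposition}

\begin{remark}
Local integrability of $\sigma$, which is a hypothesis in \cite{Hen}, is here a consequence of (i). The constant $C$ does not depend on $d$, $m$, $\D$, $T$ or the Young functions.
\end{remark}

\begin{remark}\label{rk:weak}
Let $X=\ell^\infty(Y)$, and let $\omega_j^2$ be the norm of the integral operator with kernel $k_j$, from $Y'$ to $Y$. Choosing $\nu(\{j\})$ proportional to $j^{-2}$ bounds the second term of \eqref{G2} by $C\sup_j\omega_j\sqrt{\log(j+1)}$. This gives the usual sufficient condition in terms of weak variances (compare \cite{HV}). That condition ignores correlations between different $j$, and fails for instance when all the $U(j,\cdot)$ are equal and nonzero. The full second term accounts for these correlations.
\end{remark}

The proof rests on two estimates. The first removes the inner norm, and holds for arbitrary function spaces.

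\begin{proposition}[Reduction to selections]\label{prop:sel}
Let $E$ and $Y$ be function spaces on $S_1$ and $S'$, and let $U$ be a measurable Gaussian process on $S_1\times S'$. Put
\[
a=\big\|s\mapsto\E\|U(s,\cdot)\|_Y\big\|_E,\qquad b=\sup_{f\text{ selection}}\E\|U^f\|_E.
\]
Then $\max(a,b)\le\E\|U\|_{E(Y)}\le a+\frac\pi2\,b$.
\end{proposition}

\begin{proof}(Proposition \ref{prop:sel})
The lower bound follows from Minkowski's inequality and from $|U^f(s)|\le\|U(s,\cdot)\|_Y$.

For the upper bound we may assume $a<\infty$. Then $\E\|U(s,\cdot)\|_Y<\infty$ for almost every $s$. We discard the exceptional $s$, on which selections may be taken to vanish. Minkowski's inequality gives
\[
\|\sigma(s,\cdot)\|_Y\le\sqrt{\pi/2}\ \E\|U(s,\cdot)\|_Y<\infty,
\]
so every measurable $f$ with $\|f(s,\cdot)\|_{Y'}\le1$ for all $s$ is a selection.

For a real sequence $y$, let $u_y=\sum y_ie_i$ where this converges, and $u_y=0$ elsewhere. By \eqref{series} we may take $U=u_G$, with $G=(g_i)$. Let $(w_i)$ be a sequence as in \eqref{norming} for $Y$. Fix $i_0$ and put
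\[
N(F)=\max_{i\le i_0}\int w_i|F|\,d\mu'.
\]
Let $i(y,s)$ be the first index attaining $N(u_y(s,\cdot))$, and set
\[
f_y(s,t)=w_{i(y,s)}(t)\operatorname{sign}u_y(s,t),\qquad H(y,z,s)=\int f_y(s,t)\,u_z(s,t)\,d\mu'(t),
\]
with $H=0$ when the integral does not converge absolutely. Both functions are jointly measurable, and each $f_y$ is a selection.

Let $G'$ be an independent copy of $G$, and put
\[
G_\theta=G\sin\theta+G'\cos\theta,\qquad\dot G_\theta=G\cos\theta-G'\sin\theta.
\]
Fix $s$. Almost surely, the series $u_G(s,t)$ and $u_{G'}(s,t)$ converge for almost every $t$ and define elements of $Y$. On this event $\psi(\theta)=N(u_{G_\theta}(s,\cdot))$ is Lipschitz. For each $\theta$, the smooth function $\theta'\mapsto H(G_\theta,G_{\theta'},s)$ lies below $\psi$ and touches it at $\theta'=\theta$. Hence $\psi'(\theta)=H(G_\theta,\dot G_\theta,s)$ wherever $\psi$ is differentiable, and
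\[
N(u_G(s,\cdot))\le N(u_{G'}(s,\cdot))+\int_0^{\pi/2}|H(G_\theta,\dot G_\theta,s)|\,d\theta.
\]
We integrate over $G'$, take the norm of $E$ in $s$, and integrate over $G$. By Fubini's theorem and Minkowski's inequality,
\[
\E\big\|s\mapsto N(U(s,\cdot))\big\|_E\le a+\int_0^{\pi/2}\E\|H(G_\theta,\dot G_\theta,\cdot)\|_E\,d\theta.
\]
For each $\theta$, the sequences $G_\theta$ and $\dot G_\theta$ are independent copies of $G$. Given $G_\theta=y$, the process $H(y,\dot G_\theta,\cdot)$ is therefore a copy of $U^{f_y}$. So the integrand is at most $b$. Letting $i_0\to\infty$ and using the Fatou property finishes the proof.
\end{proof}

The second estimate evaluates the scalar processes that remain.

\begin{proposition}[Depth one]\label{prop:one}
For every measurable Gaussian process $U$ on $S$ and every Young function $\Phi$,
\[
C^{-1}\,\Gamma_\Phi(k)\le\E\|U\|_\Phi\le78\,\Gamma_\Phi(k).
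\]
\end{proposition}

\begin{proof}(Proposition \ref{prop:one})
Points with $\sigma(s)=0$ contribute to neither side. In the pointwise estimates below we assume $\sigma(s)>0$.

\noindent\underline{Upper bound.} Fix a probability measure $\nu$. Let $W(s,s')=(Z(s)-Z(s'))/\rho(s,s')$, with $W=0$ where $\rho=0$. Put
\[
Q=\iint e^{W^2/4}\,d\nu\,d\nu\ge1,\qquad\xi=\int|Z|\,d\nu+12\sqrt{2+\log Q}+6.
\]
Since $\E Q\le\sqrt2$, we have $\|\xi\|_{L^2(\PP)}\le26$. We claim that
\begin{equation}\label{tailup}
\PP\big(|U(s)|>\xi I_\nu(s,n)\big)\le4^{-n}\qquad(s\in S,\ n\in\N).
\end{equation}

Write $I=I_\nu(s,n)/\sigma(s)\ge1$. For $j\ge-1$, let $B_j=B(s,2^{-j})$ and $\ell_j=\log(e/\nu(B_j))$. Then $B_{-1}=S$, the sequence $(\ell_j)$ is nondecreasing, and
\begin{equation}\label{dyadic}
\sum_{j\ge0}2^{-j-1}\sqrt{\min(n,\ell_j)}\le I.
\end{equation}
Let $J\ge-1$ be the least integer such that $\ell_{J+1}>n$ or $2^{-J-1}\sqrt n\le1$. Then $\ell_j\le n$ for $j\le J$, and in both cases $2^{-J-1}\sqrt n\le I$.

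For $j\le J$, let $Z_j$ be the $\nu$-average of $Z$ over $B_j$. We have $\rho\le3\cdot2^{-j}$ on $B_j\times B_{j-1}$. Jensen's inequality on this product gives, almost surely, for $0\le j\le J$,
\[
|Z_j-Z_{j-1}|\le6\cdot2^{-j}\sqrt{\log\big(Q/\nu(B_j)^2\big)}\le6\cdot2^{-j}\sqrt{(2+\log Q)\,\ell_j}.
\]
Summing and using \eqref{dyadic}, we get $|Z_J|\le(\xi-6)I$. The variable $Z(s)-Z_J$ is Gaussian, with standard deviation at most $2^{-J}\le2I/\sqrt n$. Its modulus exceeds $6I$ with probability at most $2e^{-9n/2}\le4^{-n}$. This proves \eqref{tailup}.

Now let $\nu$ and $\lambda$ satisfy the constraint in \eqref{G1}. Let $n(s)$ be the least $n\in\N$ with $|U(s)|\le\xi I_\nu(s,n)$. By \eqref{tailup} it is almost surely finite, and the Cauchy--Schwarz inequality gives $\E[\xi\mathbf 1_{n(s)=n}]\le26\cdot2^{1-n}$. Thus $R=\int\Phi(s,|U(s)|/(\lambda\xi))\,d\mu$ satisfies
\[
\E[\xi R]\le52\sum_n2^{-n}\int\Phi(s,I_\nu(s,n)/\lambda)\,d\mu\le52.
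\]
By convexity $\|U\|_\Phi\le\lambda\xi(1+R)$, so $\E\|U\|_\Phi\le78\lambda$.

\smallskip
\noindent\underline{Lower bound.} Let $\lambda>2\E\|U\|_\Phi$ and $A=\{\|U\|_\Phi<\lambda\}$. Then $\PP(A)\ge1/2$ and
\begin{equation}\label{onA}
\int\E\big[\mathbf 1_A\Phi(s,|U(s)|/\lambda)\big]\,d\mu(s)\le1.
\end{equation}
We construct a measure $\nu$ for which \eqref{tailup} can be reversed on $A$. For $n\in\N$, let
\[
K_n=\big\{h\in\HH:\ \PP(A\cap\{|h|>1\})\le4^{-n-1}\big\}.
\]
If $F\subset K_n$ has $2^n$ elements, then $\PP(\max_F|h|\le1)\ge1/4$, so $\E\max_F|h|\le9$ by Lemma \ref{lem:basic}(ii). By Proposition \ref{prop:tal}(i), two points of $F$ are within distance $11L/\sqrt n$. A maximal subset $F_n\subset K_n$ with mutual distances greater than $11L/\sqrt n$ thus has fewer than $2^n$ elements.

Let $K=\bigcup_nF_n$. Since $\sum_n2^n4^{-n-1}=1/4$, we again have $\PP(\sup_K|h|\le1)\ge1/4$, and hence $M_K\le9$. Let $\kappa$ be given by Proposition \ref{prop:tal}(ii). For $j\ge0$, $i\ge1$ and $h\in K$, choose $s_{j,i,h}\in S$ with
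\[
\|Z(s_{j,i,h})-2^jh\|\le\inf_{s'\in S}\|Z(s')-2^jh\|+2^{-i},
\]
where the norm is that of $\HH$. Define the probability measure
\[
\nu=\sum_{j,i,h}2^{-j-1-i}\kappa(\{h\})\,\delta_{s_{j,i,h}}.
\]
With $C_0=116L+3$, we claim that for $j\ge0$
\begin{equation}\label{claim}
2^{-j}Z(s)\in K_n\quad\Longrightarrow\quad I_\nu(s,n)\le C_02^j\sigma(s).
\end{equation}

Indeed, choose $h\in F_n$ with $\|Z(s)-2^jh\|\le\varepsilon_0:=11L2^j/\sqrt n$. For $4\varepsilon_0<\varepsilon\le1$, choose $i$ with $\varepsilon/8<2^{-i}\le\varepsilon/4$. If $h'\in K$ and $\|h'-h\|\le2^{-j-3}\varepsilon$, then $\|Z(s)-2^jh'\|\le3\varepsilon/8$. It follows that $\rho(s,s_{j,i,h'})\le2\cdot3\varepsilon/8+\varepsilon/4=\varepsilon$. Therefore
\[
\nu(B(s,\varepsilon))\ge2^{-j-4}\varepsilon\,\kappa\big(B(h,2^{-j-3}\varepsilon)\big).
\]
For $\varepsilon\le4\varepsilon_0$ we bound the integrand of \eqref{I} by $\sqrt n$. This gives
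\[
\frac{I_\nu(s,n)}{\sigma(s)}\le4\varepsilon_0\sqrt n+\int_0^1\sqrt{\log(2^{j+4}e/\varepsilon)}\,d\varepsilon+2^{j+3}\cdot9L\le116L2^j+\sqrt{j+5},
\]
which proves \eqref{claim}.

Next we show that for all $s$ and $n$,
\begin{equation}\label{taillow}
\PP\Big(A\cap\Big\{|U(s)|\ge\frac{I_\nu(s,n)}{4C_0}\Big\}\Big)\ge4^{-n-1}.
\end{equation}
Put $v=I_\nu(s,n)/(C_0\sigma(s))$. If $v\le1$, then $\PP(|Z(s)|\le v/4)\le1/4$, and \eqref{taillow} follows. If $v>1$, choose $j\ge0$ with $2^j<v\le2^{j+1}$. By \eqref{claim} we have $2^{-j}Z(s)\notin K_n$, which again gives \eqref{taillow}.

By \eqref{onA} and \eqref{taillow}, $\int\Phi(s,I_\nu(s,l)/(4C_0\lambda))\,d\mu\le4^{l+1}$ for every $l\in\N$. For $4l-3\le n\le4l$ we have $I_\nu(s,n)\le2I_\nu(s,l)$, and the corresponding weights $2^{-n}$ add up to $15\cdot16^{-l}$. Hence
\[
\sum_n2^{-n}\int\Phi\Big(s,\frac{I_\nu(s,n)}{8C_0\lambda}\Big)d\mu\le15\sum_{l\ge1}16^{-l}4^{l+1}=20.
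\]
By convexity, $\Gamma_\Phi(k)\le160C_0\lambda$.
\end{proof}

\begin{proof}(Proposition \ref{main})
We first show, by induction on $r$, that every measurable Gaussian process $V$ on $S$ with covariance $k_V$ satisfies
\begin{equation}\label{abstract}
\Gamma_X(k_V)\le Cr\,\E\|V\|_X\qquad\text{and}\qquad\E\|V\|_X\le123\,\Gamma_X(k_V),
\end{equation}
where $C$ is the constant of Proposition \ref{prop:one}. That proposition is the case $r=1$. For $X=L^\Phi(Y)$, let $a$ and $b$ be as in Proposition \ref{prop:sel}, and let $a'$ and $b'$ be the two terms of \eqref{G2}. The induction hypothesis, applied to each $V(s,\cdot)$, gives $a'\le C(r-1)a$ and $a\le123a'$. Proposition \ref{prop:one}, applied to each $V^f$, gives $b'\le Cb$ and $b\le78b'$. Since $78\pi/2<123$, Proposition \ref{prop:sel} yields \eqref{abstract}.

Suppose that $\sigma\in\Lloc(\D)$, and let $k_\alpha$ be an admissible representer with $\sigma_\alpha\in\Lloc(\D)$. By Lemma \ref{lem:der}, $\partial^\alpha U=U_\alpha$ almost surely, and $k_\alpha$ is the covariance of $U_\alpha$ outside a null set $N$. The admissible kernel $(T\otimes T)k_\alpha$ thus agrees with the covariance of $TU_\alpha$ whenever both arguments avoid the null set $\bigcup_l\{c_l\ne0,\ \tau_l\in N\}$. By Section \ref{sub:gp} and \eqref{abstract}, we obtain \eqref{mainest}.

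\noindent\underline{(iii)$\implies$(ii)$\implies$(i):} the first implication follows from \eqref{mainest}, and the second is trivial.

\noindent\underline{(i)$\implies$(iii):} Lemma \ref{lem:basic}(i), applied on each compact subset of $\D$, gives $\sigma\in\Lloc(\D)$. Lemma \ref{lem:der} then provides $k_\alpha$ and $U_\alpha$. Since $\PP(TU_\alpha\in X)>0$, Lemma \ref{lem:basic}(iii) gives $\E\|TU_\alpha\|_X<\infty$. We conclude by \eqref{mainest}.
\end{proof}

\section{Sobolev regularity for Gaussian processes: the classical scales}\label{sec:scales}
In this section $U$ is a measurable Gaussian process on $\D$.

\subsection{The spaces $W^{m,p}$, $1\le p\le\infty$}
For an admissible kernel on any of our parameter spaces, set
\[
\Gamma_p(k)=\inf_\nu\|I_\nu(\cdot,p)\|_{L^p}.
\]
The monotonicity properties of $I_\nu$ give
\begin{equation}\label{sandwich}
\|\sigma\|_p\le\Gamma_p(k)\quad(p\le\infty),\qquad\Gamma_p(k)\le\sqrt p\,\|\sigma\|_p\quad(p<\infty).
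\end{equation}

\begin{proposition}[Sample path Sobolev regularity]\label{prop:sob}
Let $1\le p\le\infty$. The paths of $U$ lie in $W^{m,p}(\D)$ almost surely if and only if $\sigma\in L^p(\D)$ and each $\partial^{\alpha,\alpha}k$, $|\alpha|\le m$, has an admissible representer with $\Gamma_p(k_\alpha)<\infty$. In this case
\[
C^{-1}\Gamma_p(k_\alpha)\le\E\|\partial^\alpha U\|_p\le C\,\Gamma_p(k_\alpha).
\]
\end{proposition}

By \eqref{sandwich}, for finite $p$ the condition is $\sigma_\alpha\in L^p(\D)$. This is Henderson's integral criterion, now including $p=1$. By Lemma \ref{lem:der} it also reads $(\sum_i|\partial^\alpha e_i|^2)^{1/2}\in L^p(\D)$, with one sequence $(e_i)$ serving all $\alpha$. For $W^{m+\beta,p}(\D)$, with $0<\beta<1$ and $p<\infty$, Example \ref{ex:spaces}(i) adds the condition
\[
\iint_{\D\times\D}\frac{\big(k_\alpha(x,x)-2k_\alpha(x,y)+k_\alpha(y,y)\big)^{p/2}}{|x-y|^{d+\beta p}}\,dx\,dy<\infty\qquad(|\alpha|=m).
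\]

\begin{proof}(Proposition \ref{prop:sob})
By Proposition \ref{main} it suffices to show that
\begin{equation}\label{Gp}
\Gamma_p(k)/4\le\Gamma_{L^p}(k)\le5\,\Gamma_p(k).
\end{equation}
For $p=\infty$ the two functionals coincide, because $I_\nu(s,n)$ increases to $I_\nu(s,\infty)$. For $p<\infty$ we have $\Gamma_{L^p}(k)^p=\inf_\nu\sum_n2^{-n}\|I_\nu(\cdot,n)\|_p^p$. The term $n=\lceil p\rceil$ gives the lower bound. For the upper bound, use
\[
I_\nu(s,n)^p\le\max(1,n/p)^{p/2}I_\nu(s,p)^p\le e^{n/2}I_\nu(s,p)^p
\]
together with $\sum_n(\sqrt e/2)^n<5$.
\end{proof}

\subsection{The spaces $B^\beta_{p,q}$, $1\le p,q\le\infty$}
With the notation of \eqref{besov}, let $k_{h,h'}=|h|^{-\beta}|h'|^{-\beta}(\Delta_h^M\otimes\Delta_{h'}^M)k$ on $\D(h)\times\D(h')$, extended by zero.

\begin{proposition}[Sample path Besov regularity]\label{prop:bes}
Let $1\le p,q\le\infty$. The paths of $U$ lie in $B^\beta_{p,q}(\D)$ almost surely if and only if the following conditions hold.
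\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item $\Gamma_p(k)<\infty$, and $h\mapsto\Gamma_p(k_{h,h})$ has finite norm in $L^q(|h|^{-d}dh)$.
\item If $q=\infty$, then $\sup_f\Gamma_\infty(k^f)<\infty$, where $f$ ranges over the measurable functions with $\|f(h,\cdot)\|_{p'}\le1$ for all $h$, and
\[
k^f(h,h')=\iint f(h,x)f(h',y)\,k_{h,h'}(x,y)\,dx\,dy.
\]
\end{enumerate}
For $p<\infty$, each $\Gamma_p$ in (i) may be replaced by the $L^p$ norm of the corresponding standard deviation.
\end{proposition}

\begin{proof}(Proposition \ref{prop:bes})
Apply Proposition \ref{main} with $m=0$, first to $T=\mathrm{Id}$ and then to \eqref{besov}, and use \eqref{Gp}. It remains to see that the second term of \eqref{G2} is redundant when $q<\infty$. By H\"older's inequality and \eqref{sandwich}, $k^f(h,h)^{1/2}\le\Gamma_p(k_{h,h})$. By \eqref{sandwich} again, $\Gamma_q(k^f)$ is at most $\sqrt q$ times the $L^q$ norm in (i).
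\end{proof}

One might hope to replace (ii) by a condition on the canonical metric of the increments, stable under multiplicative perturbations as Talagrand's condition is. This is impossible.

\begin{example}[Increments do not decide Nikolskii regularity]\label{ex:bm}
Let $\D=(0,1)$, $M=1$, $p<\infty$ and $\Lambda(x)=\operatorname{dist}(x,\mathbb Z)$. Let $W$ be a Brownian motion, and let $(g_j)$ be independent standard normal variables, independent of $W$. Put
\[
V(x)=\sum_{j\ge1}2^{-j/2}g_j\Lambda(2^jx).
\]
In the L\'evy--Ciesielski expansion of $W$, the $2^j$ teeth of $2^{-j/2}\Lambda(2^jx)$ have independent standard normal coefficients. A signed measure $\lambda$ with $N$ atoms meets at most $N$ teeth of each level. By the Cauchy--Schwarz inequality, for every $\varepsilon>0$,
\[
\operatorname{Var}\lambda(W)\le\operatorname{Var}\lambda(W+\varepsilon V)\le(1+N\varepsilon^2)\operatorname{Var}\lambda(W).
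\]
For small $\varepsilon$, the increments of the two processes thus have nearly the same variances ($N=2$) and nearly the same mutual distances ($N=4$).

The paths of $W$ lie in $B^{1/2}_{p,\infty}$ \cite{CKR,Roy}. On the other hand, $V$ has period $1/2$, and the nonzero frequencies of $\Lambda$ are odd. Therefore
\[
\int_0^{1/2}\Delta_hV(x)\,e^{-2\pi i2^jx}\,dx=-\frac{e^{2\pi i2^jh}-1}{2\pi^2}\,2^{-j/2}g_j.
\]
For $2^{-j-2}\le h\le2^{-j-1}$ this gives $h^{-1/2}\|\Delta_hV\|_{L^1(\D(h))}\ge|g_j|/\pi^2$. Since $(g_j)$ is unbounded, almost no path of $W+\varepsilon V$ lies in $B^{1/2}_{p,\infty}$. Both processes satisfy condition (i) of Proposition \ref{prop:bes}, so it is (ii) that separates them.
\end{example}

\subsection{Functions of bounded variation}
Let $BV^m(\D)$ consist of the $u\in L^1(\D)$ whose derivatives of order at most $m$ are finite measures. For $\sigma\in\Lloc(\D)$, put
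\[
k_\alpha^j=k*(\partial^\alpha\eta_j\otimes\partial^\alpha\eta_j),\qquad v_\alpha(k)=\sup_j\int_{\D_j}k^j_\alpha(x,x)^{1/2}\,dx.
\]
The identity below is a Gaussian, higher order form of the mean variation formulas of Galerne \cite{Gal}.

\begin{proposition}[Sample paths of bounded variation]\label{prop:bv}
The paths of $U$ lie in $BV^m(\D)$ with positive probability if and only if they do so almost surely, and if and only if $\sigma\in L^1(\D)$ and $v_\alpha(k)<\infty$ for all $|\alpha|\le m$. In this case
\[
\E|\partial^\alpha U|(\D)=\sqrt{2/\pi}\;v_\alpha(k),
\]
and the paths lie in $W^{m,1}(\D)$ almost surely if and only if every $\partial^{\alpha,\alpha}k$, $|\alpha|\le m$, is a locally integrable function.
\end{proposition}

\begin{proof}(Proposition \ref{prop:bv})
By Lemma \ref{lem:basic}(i) we may assume $\sigma\in L^1(\D)$. For $u\in L^1(\D)$, the numbers $a_j(u)=\|u*\partial^\alpha\eta_j\|_{L^1(\D_j)}$ satisfy
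\[
\sup_ja_j(u)\le|\partial^\alpha u|(\D)\le\liminf_ja_j(u),
\]
with infinite values allowed. Also $\E a_j(U)=\sqrt{2/\pi}\int_{\D_j}k_\alpha^j(x,x)^{1/2}dx$. Fatou's lemma gives the identity, and hence sufficiency. If $|\partial^\alpha U|(\D)\le R$ with positive probability, Lemma \ref{lem:basic}(i) bounds these integrals uniformly in $j$, which gives necessity.

In the last assertion, necessity follows from Lemma \ref{lem:der}. For sufficiency, let $e_g=\E[gU(\cdot)]$ for $g\in\HH$. Since $|e_g*\partial^\alpha\eta_j(x)|\le\|g\|\,k^j_\alpha(x,x)^{1/2}$, the map $g\mapsto\partial^\alpha e_g$ is bounded from $\HH$ to the finite measures. If $g=\int U\partial^\alpha\varphi$ with $\varphi\in C_c^\infty(\D)$, its value is the function $(-1)^{|\alpha|}\int\partial^{\alpha,\alpha}k(\cdot,y)\varphi(y)\,dy$. If $g$ is orthogonal to all these variables, its value is $0$. As $L^1$ is closed among the finite measures, every $\partial^\alpha e_i$ lies in $L^1(\D)$. Finally,
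\[
\sum_i|(\partial^\alpha e_i)*\eta_j(x)|^2=k_\alpha^j(x,x),
\]
so Fatou's lemma gives $\int_\D(\sum_i|\partial^\alpha e_i|^2)^{1/2}\le v_\alpha(k)$. Lemma \ref{lem:der} applies.
\end{proof}

\section{Concluding remarks and perspectives}\label{sec:ccl}
Propositions \ref{main}, \ref{prop:sob}, \ref{prop:bes} and \ref{prop:bv} answer the questions of \cite{Hen} about $p=1$, $p=\infty$, bounded variation, and fractional Sobolev and Besov spaces. In the Besov scale there are three regimes. If $p,q<\infty$, variances of differences suffice. If $p=\infty$, one also needs their correlations, through a majorizing measure. If $p<\infty=q$, pairwise information known up to constants is no longer enough, and one must test the covariance against functions.

Some limitations remain. The criterion is variational, as Talagrand's is, and finding good measures $\nu$ for a given kernel may be difficult. For a general function space, the weights in Example \ref{ex:spaces}(iv) may be nearly as complicated as the dual ball, so the gain is substantial only when the norm has a simple mixed form. We have not treated exponents below $1$, and we have not optimized the constants.

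\section{Appendix: proofs of the preliminary lemmas}\label{sec:app}

\begin{proof}(Lemma \ref{lem:basic})
A standard normal variable $g$ satisfies $\PP(|g|\le u)\le u$.

\noindent\underline{(i):} Let $A=\{\int|U|\,d\mu\le R\}$. Then $\PP(A\cap\{|U(s)|\ge\delta\sigma(s)/2\})\ge\delta/2$, so $\E[\mathbf 1_A|U(s)|]\ge\delta^2\sigma(s)/4$. Integrate in $s$.

\noindent\underline{(ii):} Each $h_i$ has standard deviation at most $1/\delta$. By the Gaussian Poincar\'e inequality, $M=\max_{i\le i_0}|h_i|$ has variance at most $\delta^{-2}$. Since $\PP(M\le1)\ge\delta$, we get $\delta(\E M-1)_+^2\le\delta^{-2}$. Let $i_0\to\infty$.

\noindent\underline{(iii):} By (i), $\int w_i\sigma\,d\mu<\infty$ for each weight in \eqref{norming}. Let $(\epsilon_l)$ be a sequence of $\{\pm1\}$-valued functions which is dense among such functions for local convergence in measure. Almost surely, $\|U\|_X=\sup_{i,l}|\int w_i\epsilon_lU\,d\mu|$. These integrals belong to $\HH$, so (ii) applies after scaling.
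\end{proof}

\begin{proof}(Lemma \ref{lem:der})
The paths of $U$ are almost surely locally integrable. Let $U^j=U*\partial^\alpha\eta_j$ on $\D_j$. These are measurable, jointly Gaussian processes, and
\begin{equation}\label{moll}
\E[U^j(x)U^l(y)]=\big((\partial^{\alpha,\alpha}k)*(\eta_j\otimes\eta_l)\big)(x,y).
\end{equation}
The derivative $\partial^\alpha U$ is locally integrable exactly when $(U^j)$ is Cauchy in $\Lloc$. This is an event, on which $\limsup_jU^j$ is a jointly measurable representer of the derivative. In particular, the path properties in Proposition \ref{main} are events.

\noindent\underline{(a) or (b)$\implies$(c):} We show that $(U^j)$ is Cauchy in $L^1(O;\HH)$ for each open set $O$ with compact closure in $\D$. Suppose that (a) holds with probability $2\delta$, and let $\varepsilon>0$. For large $j$ and $l$ we have $\PP(\|U^j-U^l\|_{L^1(O)}\le\varepsilon)\ge\delta$. Lemma \ref{lem:basic}(i) then gives $\|U^j-U^l\|_{L^1(O;\HH)}\le4\varepsilon/\delta^2$.

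Suppose instead (b), and let $V$ be a measurable Gaussian process with covariance $k_\alpha$. It is a locally Bochner integrable map into $L^2$, so $V*\eta_j\to V$ in $L^1(O;L^2)$. By \eqref{moll}, the variables $U^j(x)-U^l(x)$ and $V*\eta_j(x)-V*\eta_l(x)$ have the same variance. So $(U^j)$ is again Cauchy.

In both cases let $\psi\in\Lloc(\D;\HH)$ be the limit. Its coordinates are $\langle\psi,g_i\rangle=\lim_je_i*\partial^\alpha\eta_j=\partial^\alpha e_i$, and (c) follows from Parseval's identity.

\noindent\underline{(c)$\implies$(a) and (b):} Choose representers such that $\sum_i|\partial^\alpha e_i|^2$ is finite everywhere. Then $U_\alpha$ is a measurable Gaussian process and belongs to $\Lloc(\D;\HH)$. Comparing coordinates gives $U^j=U_\alpha*\eta_j$, so $U^j\to U_\alpha$ in $\Lloc(\D;\HH)$. Along a subsequence, the paths converge almost surely in $\Lloc(\D)$. They also converge to $\partial^\alpha U$ as distributions, so $\partial^\alpha U=U_\alpha$ almost surely. The covariances of the $U^j$ converge in $\Lloc(\D\times\D)$ to that of $U_\alpha$, which by \eqref{moll} represents $\partial^{\alpha,\alpha}k$.

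Finally, let $k_\alpha$ and $V$ be as in (b). By \eqref{moll}, $\E[U^j(x)U^j(y)]\to k_\alpha(x,y)$ whenever $x$ and $y$ are Lebesgue points of the $L^2$-valued map $V$. Applying this to both $V$ and $U_\alpha$ proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CR} Y.~Chu and M.~Raginsky. Upper and lower bounds on expected soft maxima of Gaussian processes. arXiv:2606.22611, 2026.
\bibitem{CKR} Z.~Ciesielski, G.~Kerkyacharian, and B.~Roynette. Quelques espaces fonctionnels associ\'es \`a des processus gaussiens. \emph{Studia Math.}, 107:171--204, 1993.
\bibitem{DPDH} N.~Da Costa, M.~Pf\"ortner, L.~Da Costa, and P.~Hennig. Sample path regularity of Gaussian processes from the covariance kernel. arXiv:2312.14886.
\bibitem{Gal} B.~Galerne. Random fields of bounded variation and computation of their variation intensity. \emph{Adv. in Appl. Probab.}, 48:947--971, 2016.
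\bibitem{GRR} A.~M. Garsia, E.~Rodemich, and H.~Rumsey. A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.}, 20:565--578, 1970.
\bibitem{Hen} I.~Henderson. Sobolev regularity of Gaussian random fields. arXiv:2209.02703. Numbering refers to the version of September 2022.
\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces, Volume II}. Springer, 2017.
\bibitem{HV} T.~Hyt\"onen and M.~Veraar. On Besov regularity of Brownian motions in infinite dimensions. \emph{Probab. Math. Statist.}, 28:143--162, 2008.
\bibitem{KOPP} G.~Kerkyacharian, S.~Ogawa, P.~Petrushev, and D.~Picard. Regularity of Gaussian processes on Dirichlet spaces. \emph{Constr. Approx.}, 47:277--320, 2018.
\bibitem{KMR} F.~Krahmer, S.~Mendelson, and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.}, 67:1877--1904, 2014.
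\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Liu} J.~Liu. Two-sided bounds for entropic optimal transport via a rate-distortion integral. arXiv:2604.14061, 2026.
\bibitem{MP} M.~B. Marcus and G.~Pisier. Stochastic processes with sample paths in exponential Orlicz spaces. In \emph{Probability in Banach Spaces V}, Lecture Notes in Math. 1153. Springer, 1985.
\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{Rad} D.~C. Rademacher. Sobolev--Mercer expansions and applications to stochastic processes. arXiv:2606.30786, 2026.
\bibitem{Roy} B.~Roynette. Mouvement brownien et espaces de Besov. \emph{Stochastics}, 43:221--260, 1993.
\bibitem{Sch} M.~Scheuerer. Regularity of the sample paths of a general second order random field. \emph{Stochastic Process. Appl.}, 120:1879--1897, 2010.
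\bibitem{Tal} M.~Talagrand. Regularity of Gaussian processes. \emph{Acta Math.}, 159:99--149, 1987.
\bibitem{Web} M.~Weber. Stochastic processes with value in exponential type Orlicz spaces. \emph{Ann. Probab.}, 16:1365--1371, 1988.
\bibitem{Zaa} A.~C. Zaanen. \emph{Integration}. North-Holland, 1967.
\end{thebibliography}
\end{document}
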